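# A short proof of the 3k−2 theorem for non-abelian subsets of ordered groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freiman, Herzog, Longobardi, Maj, Plagne, Robinson and Stanchescu classified the subsets $S$ of an ordered group that have $k\ge4$ elements, generate a non-abelian subgroup, and satisfy $|S^2|=3k-2$. Their proof rests on two companion papers and treats each possible group $\langle S\rangle$ separately. We give a short proof from the definition of an ordered group, by cutting $S$ into maximal commutative intervals.

## 1. Introduction

Throughout, $G$ is a group with a total order invariant under left and right multiplication. We write $S^2=\{st:s,t\in S\}$, $u^g=g^{-1}ug$ and $[u,g]=u^{-1}u^g$. The centralizer of $A$ is $C(A)$. A set is *commutative* if its elements commute pairwise.

**Theorem.** *Let $S\subseteq G$ be finite, with $|S|=k\ge4$. Then $S$ is non-commutative and satisfies $|S^2|=3k-2$ if and only if it has one of the following forms.*

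- **(H)** $S=\{a,ac,\dots,ac^i,\ b,bc,\dots,bc^j\}$, *where $i,j\ge0$, $c>1$, $[a,c]=[b,c]=1$, and $ab=bac$ or $ba=abc$.*
- **(B)** $S=\{x,xc,\dots,xc^{k-1}\}$, *where $c>1$, and $c^x=c^2$ or $(c^2)^x=c$.*
- **(F)** $S=\{x,xc,xc^x,xc^{x^2}\}$ *or* $S=\{x^{-1},x^{-1}c,x^{-1}c^x,x^{-1}c^{x^2}\}$, *where $c>1$ and $c^{x^2}=cc^x=c^xc$.*
- **(D)** $S=\{x,xc,xc^2,y\}$, *where $[c,x]=[x,y]=1$, and $c^y=c^2$ or $(c^2)^y=c$.*

This contains the main theorem of [2] in full. The four forms are its cases (i), (ii), (iii)(a) and (iii)(d). Its two other cases are instances of (D):

- Case (iii)(b) is (D) with $x=1$.
- Case (iii)(c) is $\{x,xc,xc^2,y\}$ with $[c,x]=1$ and either $[x,y]=c=(c^2)^y$ or $[y,x]=c^2=c^y$. Here $y$ commutes with $xc^2$, so replacing $(x,c)$ by $(xc^2,c^{-1})$ gives (D).

### Previous work

Freiman, Herzog, Longobardi and Maj [1] proved that $|S^2|\ge3k-2$ for non-commutative $S$. Pandey [7] gave another proof of that bound. The equality case was settled in [2], in four parts:

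1. a classification of the possible groups $\langle S\rangle$, which is the main theorem of [3];
2. a classification of $S$ in nilpotent groups of class 2, which is the main theorem of [4];
3. an analysis of sets of sizes 3, 4 and 5 in $\langle a,b\mid a^{b^2}=aa^b=a^ba\rangle$, followed by an induction;
4. a separate analysis and induction in the Baumslag–Solitar group $BS(1,2)$.

I know of no other proof. The recent paper [6] still refers to [2, 3] for this classification.

### What is new

The contribution is the proof. It invokes none of these results and does not classify $\langle S\rangle$ first. One count (Lemma 4) shows that either $S$ is the union of two commutative progressions, or some element of $S$ commutes with neither of its two neighbours.

- In the first case, four consecutive elements determine $S$. This gives (H) or (D).
- In the second case, three consecutive elements supply real coordinates for all of $S$. One computation of ratios of gaps then gives (B) or (F).

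Several local arguments come from earlier work, and all are proved here. Lemma 1 is a count from [1] and [3]. Lemmas 2 and 5 are versions of [3, Lemma 4 and Proposition 3], and the four-element case of Lemma 4 is [3, Lemma 6]. The three cases and the commutator argument in Lemma 6 are from [3, Proposition 2]. The extension argument in Step 2 of Section 4 is used in [2], and the passage to sums of dilates is used for Baumslag–Solitar groups in [5]. Numbering refers to the arXiv versions.

### Conventions

Conjugation preserves the order, and $u\mapsto u^n$ is strictly increasing for $n\ge1$. We use two consequences freely.

- If $g$ commutes with $u^n$, where $n\neq0$, then $g$ commutes with $u$, because $(u^g)^n=u^n$.
- An element conjugate to its inverse equals $1$.

Reversing the order of $G$, or reversing its multiplication, again gives an ordered group.

A *progression* with *ratio* $c>1$ is a set $\{a,ac,\dots,ac^{m-1}\}$ with $ac=ca$. Singletons count as progressions. An *interval* of $S$ is a set of consecutive elements of $S$. A finite set $S$ is *extremal* if it is non-commutative and $|S^2|=3|S|-2$.

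## 2. Cutting an extremal set into blocks

**Lemma 1.** *Let $A$ be commutative, $|A|=m$, and $y\notin C(A)$. Then $(A\cup\{y\})^2$ is the disjoint union of*
$$A^2,\qquad Ay\cup yA,\qquad \{y^2\},$$
*and these sets have at least $2m-1$, $m+1$ and $1$ elements respectively. If $A\cup\{y\}$ is extremal, then $A$ is a progression and $|A\cap A^y|=m-1$.*

*Proof.* The first set lies in $C(A)$ and the other two miss $C(A)$. Also $y^2\notin Ay\cup yA$, because $y\notin A$.

An increasing permutation of a finite ordered set is the identity, so $A^y\ne A$. Hence $|Ay\cup yA|=|A^y\cup A|\ge m+1$. If $A=\{a_1<\dots<a_m\}$, then $A^2$ contains the $2m-1$ elements
$$a_1^2<a_1a_2<a_2^2<\dots<a_{m-1}a_m<a_m^2.$$

The three bounds add up to $3(m+1)-2$, so in the extremal case all are attained. Then $|A\cap A^y|=m-1$. Moreover $a_{i-1}a_{i+1}$ lies strictly between $a_{i-1}a_i$ and $a_ia_{i+1}$, so it equals $a_i^2$. Thus $A$ is a progression. ∎

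**Lemma 2.** *Let $S$ be finite and non-commutative. If $T$ is obtained by deleting the largest or the smallest element of $S$, then $|S^2|\ge|T^2|+3$.*

*Proof.* By symmetry, suppose we delete $z=\max S$. Put $y=\max T$. The products $yz,zy,z^2$ exceed $\max T^2=y^2$, so we are done unless $yz=zy$.

In that case $K=\langle y,z\rangle$ is abelian, so we can define $x=\max(S\setminus K)$ and $w=\max(xz,zx)$. Then $w\notin K$. If $w=st$ with $s,t\in T$, one factor lies outside $K$ and so is at most $x$, while the other is less than $z$. This gives $st<w$, which is absurd. So $w,yz,z^2$ are three distinct elements outside $T^2$. ∎

**Corollary 3.** *Every finite non-commutative set $S$ satisfies $|S^2|\ge3|S|-2$. Every non-commutative interval of an extremal set is extremal.*

*Proof.* By Lemma 2, the quantity $\delta(S)=|S^2|-3|S|+2$ does not increase when an end element is deleted from a non-commutative set. Delete largest elements for as long as the set stays non-commutative. We reach a set as in Lemma 1, which has $\delta\ge0$. Hence $\delta(S)\ge0$.

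Any non-commutative interval $I$ of $S$ is also reached by deleting end elements, so $0\le\delta(I)\le\delta(S)$. ∎

A *block* of $S$ is a commutative interval that is maximal under inclusion. Blocks may overlap. A block is *interior* if it contains neither $\min S$ nor $\max S$.

**Lemma 4.** *In an extremal set, every block is a progression, and every interior block is a singleton.*

*Proof.* Let $A$ be a block, with $|A|=m$. It has a neighbour in $S$, and by maximality no neighbour centralizes it. By Corollary 3 and Lemma 1, $A$ is a progression.

Suppose that $A$ is interior, with neighbours $u<v$. Put $a=\min A$ and $b=\max A$. By Lemma 1, each of the sets
$$Au\cup uA\cup\{u^2\},\qquad Av\cup vA\cup\{v^2\}$$
has at least $m+2$ elements and misses $A^2$. The first lies entirely below $ab=ba$, and the second entirely above it. The interval $A\cup\{u,v\}$ is extremal, so
$$3m+4\ge(2m-1)+2(m+2).$$
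Hence $m=1$. ∎

In Sections 3 and 4, $S$ is extremal and $|S|=k\ge4$.

## 3. No interior block: forms (H) and (D)

**Lemma 5.** *Let $A=\{a,ac,\dots,ac^{m-1}\}$ be a progression with $m\ge3$, and let $A\cup\{y\}$ be extremal. Then one of the following holds:*

1. *$y$ commutes with $c$, and $a^y=ac^{\pm1}$;*
2. *$m=3$, $y$ commutes with $a$ or with $ac^2$, and $c^y=c^2$ or $(c^2)^y=c$.*

*In particular, $A\cup\{y\}$ has form (H) or (D).*

*Proof.* Put $a_r=ac^r$. By Lemma 1, conjugation by $y$ maps $A\setminus\{a_j\}$ onto $A\setminus\{a_i\}$ for some $i,j$. Replacing $y$ by $y^{-1}$ interchanges $i$ and $j$ and does not affect (1) or (2), so assume $i\le j$. Since conjugation is increasing,
$$a_r^y=a_rc\quad(i\le r<j),\qquad a_r^y=a_r\quad(r<i\text{ or }r>j).$$

If two indices $r\ne s$ obey the same rule, then $y$ commutes with $a_ra_s^{-1}=c^{r-s}$, hence with $c$. That rule then holds on all of $A$. As $y\notin C(A)$, it is the first rule, and (1) holds.

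Otherwise $m=3$ and each rule applies exactly once. Either $a^y=a$ and $(ac)^y=ac^2$, which gives $c^y=c^2$; or $a^y=ac$ and $(ac^2)^y=ac^2$, which gives $(c^2)^y=c$. So (2) holds.

Case (1) is (H) with $b=y$. Case (2) is (D), either with $x=a$, or with $x=ac^2$ and $c^{-1}$ in place of $c$. ∎

Suppose that $S$ has no interior block. Its only blocks are then the block $A$ containing $\min S$ and the block $B$ containing $\max S$, and $S=A\cup B$. If either has $k-1$ elements, Lemma 5 finishes the proof. So assume $|A|,|B|\le k-2$. Then both have at least two elements. Let $c$ and $d$ be their respective ratios.

**The two blocks are disjoint.** Suppose not. Then $|A|,|B|\ge3$. The element $z=\max A$ lies in both blocks, so it is central in $\langle S\rangle=\langle z,c,d\rangle$. Therefore $cd\ne dc$.

Apply Lemma 5 to the interval $A\cup\{zd\}$. Case (1) is impossible, so either
$$c^2=d^{-1}cd<cd\qquad\text{or}\qquad c^2=dcd^{-1}<dc.$$
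Thus $c<d$. The same argument for $B$ and its neighbour $(\min B)c^{-1}$ gives $d<c$, a contradiction.

**The junction of the two blocks.** Put $p=\max A$ and $q=\min B$. These are consecutive in $S$. They do not commute, since no block contains both. Form (H) is preserved by reversing multiplication, so we may assume $pq<qp$.

Let $p'=pc^{-1}$ and $q'=qd$. The interval $W=\{p'<p<q<q'\}$ is extremal, so $|W^2|=10$. Consider the three lists
$$p'^2<p'p<p^2,\qquad p'q<pq<qp<q'p,\qquad q^2<qq'<q'^2.$$
The products $p'q,qp',pq,qp$ do not commute with $p$ and are less than $q^2$. The products $pq',q'p$ do not commute with $q$ and exceed $p^2$. So none of these six products is in the first or third list. The ten listed elements are therefore distinct and make up $W^2$, and
$$qp'\in\{p'q,\ pq\},\qquad pq'\in\{qp,\ q'p\}.$$

Suppose $qp'=p'q$. Then $p'q'$ commutes with $q$, and $p'q<p'q'<qq'$. Among the ten elements, $p'^2,p'p,p'q$ are too small, $qq',q'^2$ are too large, and $p^2,pq,qp,q'p$ do not commute with $q$. Hence $p'q'=q^2$. Now $pq'>q^2>qp$, so $pq'=q'p$. But then $p$ commutes with $p'q'=q^2$, a contradiction.

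Thus $qp'=pq$. Reversing the order interchanges $(p,p')$ with $(q,q')$ and preserves our assumption, so also $pq'=qp$. These two equations say that
$$pqc=qp=pqd.$$
So $c=d$, and this element centralizes both blocks. With $a=\min A\in p\langle c\rangle$ and $b=q$, we get $ba=abc$. Hence $S$ has form (H).

## 4. An interior block: forms (B) and (F)

Let $I=\{x_1<\dots<x_n\}$ be an extremal set in which no two consecutive elements commute. The distinct products $x_ix_{i+1}$ and $x_{i+1}x_i$ lie strictly between $x_i^2$ and $x_{i+1}^2$. Together with the squares, they account for $3n-2$ elements. Therefore
$$I^2=\{x_ix_j:|i-j|\le1\}.\tag{$*$}$$

**Lemma 6.** *Let $\{x<y<z\}$ be extremal, with $xy\ne yx$, $yz\ne zy$ and $xz\le zx$. Then*
$$xz\in\{yx,\ y^2\},\qquad zx\in\{y^2,\ yz\}.\tag{$**$}$$
*Moreover, $c=x^{-1}y$ satisfies either $c^x=c^2$ or $c^{x^2}=c^xc=cc^x$.*

*Proof.* By $(*)$ and cancellation, $xz\in\{yx,y^2,zy\}$ and $zx\in\{xy,y^2,yz\}$. Since $xy<xz\le zx<zy$, we obtain $(**)$. We cannot have $xz=zx=y^2$, since $x$ would then commute with $y^2$. Three cases remain.

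- If $xz=yx$ and $zx=yz$, then $z=xc^x$. The second equation reads $c^{x^2}=c^xc^x$, so $c^x=c^2$.
- If $xz=yx$ and $zx=y^2$, then $z=xc^x$. The second equation reads $c^{x^2}=c^xc$.
- If $xz=y^2$ and $zx=yz$, then $z=cy$. The second equation, multiplied on the right by $c$, reads $cy^2=ycyc$. That is, $c^{y^2}=c^yc$.

In the last two cases there is $t\in\{x,y\}$ such that $e=c^t$ satisfies $e^t=ec$. Then
$$[c,e]^t=[e,ec]=[e,c]=[c,e]^{-1},$$
so $[c,e]=1$. The abelian group $\langle c,e\rangle$ is normalized by $t$. Since $y=xc$, both $x$ and $y$ normalize it, and they act on it in the same way. Hence $c^{x^2}=c^xc=cc^x$. ∎

Suppose now that $S$ has an interior block. By Lemma 4, it has consecutive elements $x<y<z$ such that $y$ commutes with neither $x$ nor $z$. This triple is extremal by Corollary 3. Assume for now that $xz\le zx$, and put $c=x^{-1}y>1$.

**Step 1: real coordinates.** Let $\varphi=(1+\sqrt5)/2$. According to the two outcomes of Lemma 6, define a number $\lambda$, an additive group $R\subset\mathbb R$ and a map $\theta:R\to G$ by
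$$\lambda=2,\qquad R=\mathbb Z[\tfrac12],\qquad\theta(m/2^n)=x^nc^mx^{-n},$$
or
$$\lambda=\varphi,\qquad R=\mathbb Z+\mathbb Z\varphi,\qquad\theta(m+n\varphi)=c^m(c^x)^n.$$
The relations in Lemma 6 show that $\theta$ is a well-defined homomorphism with $\theta(r)^x=\theta(\lambda r)$. Since $\lambda R=R$, the abelian group $N=\theta(R)$ is normalized by $x$.

The map $\theta$ is strictly increasing. For $\lambda=2$ this is clear from its definition. For $\lambda=\varphi$, take $r>0$ in $R$ and write $\varphi^nr=v_{n-1}+v_n\varphi$ with integers $v_n$. If $\bar r$ is the algebraic conjugate of $r$, then
$$\sqrt5\,v_n=\varphi^nr-(-\varphi)^{-n}\bar r\longrightarrow+\infty.$$
So $\theta(r)^{x^n}=c^{v_{n-1}}(c^x)^{v_n}>1$ for large $n$, and hence $\theta(r)>1$.

Call $r$ the *coordinate* of $x\theta(r)\in xN$. Products are given by
$$x\theta(r)\cdot x\theta(s)=x^2\theta(\lambda r+s).\tag{$\dagger$}$$
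In particular, $uv<vu$ whenever $u<v$ lie in $xN$. Equalities between the numbers $\lambda r+s$ are unaffected if all coordinates are translated, or multiplied by a non-zero real number.

**Step 2: all of $S$ lies in $xN$.** We have $x,y\in xN$, and $z\in xN$ by $(**)$. Suppose that an interval $T\supseteq\{x,y,z\}$ lies in $xN$, and let $w$ be a neighbour of $T$ in $S$.

Both $T$ and $T\cup\{w\}$ are extremal, so adjoining $w$ creates exactly three new products. One is $w^2$. Since $|wT|\ge3$, some $t\in T$ satisfies $wt\in T^2\subseteq x^2N$. Hence $w\in xN$. Repeating this gives $S\subseteq xN$.

**Step 3: the gaps.** Write $S=\{x_1<\dots<x_k\}$, with coordinates $r_1<\dots<r_k$ and gaps $g_i=r_{i+1}-r_i$. By Step 1, $uv<vu$ for all $u<v$ in $S$. Thus $(*)$ applies to every interval with at least two elements, and $(**)$ applies to every three consecutive elements.

Normalize three consecutive coordinates to $0,1,1+\rho$, where $\rho=g_{i+1}/g_i$. By $(\dagger)$, condition $(**)$ becomes
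$$\rho\in\{\lambda-1,\ \lambda\}\cap\Bigl\{\frac1\lambda,\ \frac1{\lambda-1}\Bigr\}.$$

If $\lambda=2$, then $\rho=1$, so all gaps are equal. Since $x_1$ acts on $N$ as $x$ does, $S$ has form (B), with $x_1$ and $\theta(g_1)$ in the roles of $x$ and $c$.

If $\lambda=\varphi$, then $\rho=\varphi^{\pm1}$. Normalize any four consecutive coordinates to
$$-f,\quad0,\quad1,\quad1+h,\qquad\text{where } f,h\in\{\varphi^{-1},\varphi\}.$$
By $(*)$, the numbers $\varphi$, $\varphi+1$, $\varphi+1+h$ are consecutive among the values $\varphi r+s$, as $r,s$ range over these four coordinates. One of the values is $\varphi(1+h)-f$. Therefore
$$\varphi h-f\notin(0,1)\cup(1,1+h).$$
If $f=\varphi^{-1}$, this fails: $\varphi h-f$ equals $1-\varphi^{-1}$ when $h=\varphi^{-1}$, and equals $2$ when $h=\varphi$. So $f=\varphi$. Reflecting the coordinates by $r\mapsto1-r$ gives $h=\varphi$ as well.

Any three consecutive gaps are thus in the proportion $\varphi:1:\varphi$. If $k\ge5$, this would give both $g_3=\varphi g_2$ and $g_2=\varphi g_3$. So $k=4$, and the coordinates are
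$$r_1,\quad r_1+g_1,\quad r_1+\varphi g_1,\quad r_1+\varphi^2g_1.$$
This is the first form in (F), again with $x_1$ and $\theta(g_1)$ in the roles of $x$ and $c$.

**The case $xz>zx$.** Apply the argument above with the multiplication reversed. A set $x_1U$ in the reversed group is the set $Ux_1=x_1U^{x_1}$ in $G$. Conjugation by $x_1$ in the reversed group is conjugation by $x_1^{-1}$ in $G$. So, taking $c=\theta(g_1)^{x_1}>1$, we obtain the second alternative of (B) with $x=x_1$, or the second alternative of (F) with $x=x_1^{-1}$.

This proves that every extremal set with at least four elements has one of the four forms.

## 5. The converse

Let $|S|=k\ge4$, and let $S$ have one of the four forms. In each form $c\ne1$, whereas the stated relations would force $c=1$ if $\langle S\rangle$ were abelian. So $S$ is non-commutative. By Corollary 3, it suffices to show $|S^2|\le3k-2$.

**(H)** The two progressions are disjoint, since $ab\ne ba$. So $k=i+j+2$. Their squares have $2i+1$ and $2j+1$ elements. Each mixed product is $\min(ab,ba)\,c^r$ with $0\le r\le i+j+1$. The total is at most $3(i+j)+4=3k-2$.

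**(B)** The product $xc^r\cdot xc^s$ equals $x^2c^{2r+s}$ if $c^x=c^2$, and equals $x^2(c^x)^{r+2s}$ if $(c^2)^x=c$. In either case the exponent lies between $0$ and $3k-3$.

**(F)** Put $e=c^x$ and $U=\{1,c,e,ce\}$, so that $U^x=\{1,e,ce,ce^2\}$. Then $(xU)^2=x^2U^xU$ and $(x^{-1}U)^2=x^{-1}UU^xx^{-1}$. The set $UU^x=U^xU$ consists of the elements $c^re^s$ with
$$(r,s)\in\bigl(\{0,1\}\times\{0,1,2\}\bigr)\cup\bigl(\{1,2\}\times\{1,2,3\}\bigr).$$
There are ten such pairs.

**(D)** The progression $A=\{x,xc,xc^2\}$ shares two elements with $A^y$. The decomposition in Lemma 1 gives $|S^2|=5+4+1=10$.

The theorem is proved. ∎
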